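\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\al}{\alpha}
\newcommand{\iy}{\infty}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{Dyson's constants for the Wiener-Hopf-Hankel sine kernels
from a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider on $L^2[0,\al]$ the integral operators $K_\al^\pm$ whose kernels are
$\frac{\sin(x-y)}{\pi(x-y)}\pm\frac{\sin(x+y)}{\pi(x+y)}$.
We give a short elementary proof that, for every $\al>0$,
$$
\log\det(I-K_\al^\pm)=-\frac{\al^2}{4}\mp\frac{\al}{2}-\frac{\log\al}{8}
+\frac{\log2}{24}\pm\frac{\log2}{4}+\frac32\zeta'(-1)+r_\pm(\al)
$$
with $|r_\pm(\al)|\le 2/\al$. This contains the asymptotic formulas conjectured
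by Dyson and first proved by Ehrhardt. The main steps are one integration by
parts, a norm estimate for an operator of rank one, and the evaluation of a
Riccati equation at a point of extremum.
\end{abstract}

\section{Introduction}

The bulk gap probabilities of the three Gaussian ensembles of random matrices
are governed by the two Fredholm determinants $\det(I-K_\al^\pm)$, where
$K_\al^\pm$ acts on $L^2[0,\al]$ and has the kernel
\begin{equation}\label{f.k}
k^\pm(x,y)=\frac{\sin(x-y)}{\pi(x-y)}\pm\frac{\sin(x+y)}{\pi(x+y)}.
\end{equation}
The first determinant is a gap probability for the orthogonal ensemble, and the
arithmetic mean of the two is one for the symplectic ensemble. Their product
is the determinant of the ordinary sine kernel on $[-\al,\al]$ and belongs to
the unitary ensemble \cite{Me}.

In 1976 Dyson \cite{D} predicted that, as $\al\to\iy$,
\begin{equation}\label{f.Dys}
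\log\det(I-K_\al^\pm)=-\frac{\al^2}{4}\mp\frac{\al}{2}-\frac{\log\al}{8}
+\frac{\log2}{24}\pm\frac{\log2}{4}+\frac32\zeta'(-1)+o(1),
\end{equation}
$\zeta$ being the Riemann zeta function. The hard part is the constant term.
For the product of the two determinants it was established by Krasovsky
\cite{Kr}, by Ehrhardt \cite{E1}, and by Deift, Its, Krasovsky, and Zhou
\cite{DIKZ}. The separate formulas (\ref{f.Dys}) are due to Ehrhardt \cite{E2}.
His proof uses stability theory for sequences of Hankel operators and the
Fisher-Hartwig type asymptotics of \cite{BE}. Baik, Buckingham, DiFranco, and
Its \cite[Sec.~5]{BBDI} later deduced (\ref{f.Dys}) from the result for the
product by means of a Riemann-Hilbert problem.

Very recently Liu and Zhang \cite{LZ} and Xu \cite{X} found the corresponding
constants for general $\beta$-ensembles. Both papers are based on Ward
identities, that is, on integration by parts in the eigenvalue integral, and
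each of them implies (\ref{f.Dys}). Xu works on the circle and controls the
fluctuations through a series of such identities and a fourth moment estimate.
The hard edge argument of Liu and Zhang, outlined in \cite[Sec.~1.3]{LZ}, is the
earlier work closest to ours. They start from a shifted Laguerre integral, and
they bound the mean and the variance of the linear statistic in its logarithmic
derivative by combining Ward identities with positive association of the
particles.

The purpose of this paper is to give a simpler proof of (\ref{f.Dys}). We start
from the same shifted Laguerre integral, and the simplification lies in the
treatment of the variance and the mean. The variance is the squared norm of an
operator of rank one and is therefore at most $1/4$. A single integration by
parts then shows that the mean satisfies a scalar Riccati equation with a
bounded right hand side, and it is enough to inspect this equation at one point.
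No correlation inequality, no higher Ward identity, and no earlier result on
large gaps is needed. The only asymptotic formulas which we quote are Stirling's
formula, its analogue for the Barnes function, and the Mehler-Heine formula. In
addition, the proof replaces the term $o(1)$ by the explicit bound $2/\al$,
valid for all $\al>0$.

Let us add some remarks on related results and on the origin of the tools.
The kernels (\ref{f.k}) are the Bessel kernels of order $\nu=\mp1/2$. For general
$\nu$ the constant was conjectured by Tracy and Widom \cite{TW} and proved by
Ehrhardt \cite{E3} for $|\mathrm{Re}\,\nu|<1$ and by Deift, Krasovsky, and
Vasilevska \cite{DKV} for $\mathrm{Re}\,\nu>-1$. Our argument also covers all
real $\nu>-1$. The Laguerre approximation and the shift are classical, and
Forrester used them to derive large gap formulas from a Gaussian fluctuation
formula \cite{F1,F2}. The idea of fixing the constant by integrating a uniform
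estimate from an end where the determinant is explicit goes back to \cite{DIKZ}.
The integration by parts is the first loop equation, as used by Johansson
\cite{J}. The trace formula for the variance is standard, and variances of
resolvent statistics play a central role in the work of Breuer and Duits
\cite{BD}.

Section \ref{s2} contains the notation, the classical facts which we use, and the
idea of the proof. In Section \ref{s3} we prove an estimate for a Hankel
determinant, and in Section \ref{s4} we derive (\ref{f.Dys}) from it.

\section{Notation and some remarks on the method}
\label{s2}

Throughout, $\nu=-1/2$ in the case of $K_\al^+$ and $\nu=1/2$ in the case of
$K_\al^-$. For a positive weight $\omega$ on $\R_+=(0,\iy)$ with finite moments
let
$$
H_n[\omega]=\Big(\int_0^\iy x^{j+k}\omega(x)\,dx\Big)_{j,k=0}^{n-1}
$$
be its Hankel matrix. Heine's formula \cite[Sec.~2.2]{Sz} states that
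\begin{equation}\label{f.Heine}
\det H_n[\omega]=\frac1{n!}\int_{\R_+^n}\prod_{j<k}(x_j-x_k)^2
\prod_{j=1}^n\omega(x_j)\,dx_j .
\end{equation}
The determinants which we need are
$$
D_n(t)=\det H_n[\omega_t],\qquad \omega_t(x)=(x+t)^\nu e^{-x},\quad t\ge0,
$$
and $Z_n=\det H_n[e^{-x}]$.

The Laguerre polynomial $L_k^{(\nu)}$ has the leading coefficient $(-1)^k/k!$, and
the functions
$$
\ell_k(x)=\Big(\frac{k!}{\Gamma(k+\nu+1)}\Big)^{1/2}
x^{\nu/2}e^{-x/2}L_k^{(\nu)}(x),\qquad k\ge0,
$$
are orthonormal in $L^2(\R_+)$ \cite[Sec.~5.1]{Sz}. The Mehler-Heine formula
\cite[Thm.~8.1.3]{Sz} says that
\begin{equation}\label{f.MH}
\lim_{k\to\iy}k^{-\nu}L_k^{(\nu)}(\xi/k)=\xi^{-\nu/2}J_\nu(2\sqrt\xi)
\end{equation}
uniformly for bounded $\xi$, where $J_\nu$ is the Bessel function.

The Barnes function \cite{Bar} satisfies $G(1)=1$, $G(x+1)=\Gamma(x)G(x)$,
\begin{equation}\label{f.Ghalf}
\log G(1/2)=\frac{\log2}{24}-\frac{\log\pi}{4}+\frac32\zeta'(-1),
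\end{equation}
and, as $x\to\iy$,
$$
\log G(1+x)=\frac{x^2}{2}\log x-\frac{3x^2}{4}+\frac x2\log2\pi
-\frac{\log x}{12}+\zeta'(-1)+o(1).
$$
A Hankel determinant is the product of the squared norms of the monic orthogonal
polynomials. Thus $D_n(0)=\prod_{k=0}^{n-1}k!\,\Gamma(k+\nu+1)$ and
$Z_n=\prod_{k=0}^{n-1}k!^2$. Consequently, as $n\to\iy$,
\begin{align}
\log\frac{D_n(0)}{Z_n}&=\log\frac{G(n+1+\nu)}{G(n+1)\,G(1+\nu)}\nonumber\\
&=\nu(n\log n-n)+\frac{\nu^2}{2}\log n+\frac\nu2\log2\pi-\log G(1+\nu)+o(1).
\label{f.D0}
\end{align}

From operator theory \cite{GK} we use two facts about Hilbert-Schmidt operators.
One has $\det(I-AA^*)=\det(I-A^*A)$, and this determinant depends continuously on
$A$ in the Hilbert-Schmidt norm.

The idea of the proof is as follows. The determinant $\det(I-K_\al^\pm)$ is the
limit of $e^{-nt}D_n(t)/D_n(0)$ with $t=\al^2/(4n)$. The denominator is known
from (\ref{f.D0}), which is the source of the constant. The numerator is known at
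$t=\iy$, since for fixed $n$ dominated convergence gives
\begin{equation}\label{f.Dinf}
\lim_{t\to\iy}t^{-n\nu}D_n(t)=\lim_{t\to\iy}\det H_n[(1+x/t)^\nu e^{-x}]=Z_n.
\end{equation}
It therefore suffices to approximate $D_n'/D_n$ with an error whose integral over
$[\al^2/(4n),\iy)$ is $O(1/\al)$ uniformly in $n$.

\section{A Hankel determinant estimate}
\label{s3}

In this section $n\ge1$ is fixed, $t>0$, and a prime denotes $d/dt$.
Let $\varrho$ be the probability density on $\R_+^n$ which is proportional to the
integrand in (\ref{f.Heine}) with $\omega=\omega_t$, and let $\E$ be the
corresponding expectation. Put
$$
y_j=\frac{t}{x_j+t}\in(0,1),\qquad Y=\sum_{j=1}^n y_j,
$$
and define the following functions of $t$:
$$
u=\E\,Y,\qquad V=\E\,Y^2-u^2,\qquad W=\E\sum_{j=1}^n y_j(1-y_j).
$$
Clearly $0\le W\le u\le n$. Because of the exponential decay of the weight we may
differentiate under the integral sign. Since
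$t\,\partial_t\log\omega_t(x_j)=\nu y_j$ and $t\,\partial_ty_j=y_j(1-y_j)$, this
gives
\begin{equation}\label{f.diff}
t\,(\log D_n)'=\nu u,\qquad tu'=W+\nu V.
\end{equation}

We begin with the variance.

\begin{proposition}\label{p.var}
For all $t>0$ we have $0\le V\le1/4$.
\end{proposition}
\begin{proof}
In $L^2(\R_+,\omega_t\,dx)$ let $P$ be the orthogonal projection onto the
polynomials of degree less than $n$, and let $M$ be the operator of multiplication
by $t/(x+t)$. By (\ref{f.Heine}),
$$
\E\,e^{\lambda Y}=\frac{\det H_n[e^{\lambda t/(x+t)}\omega_t]}{\det H_n[\omega_t]}
=\det(Pe^{\lambda M}P),
$$
where the last determinant is taken on the image of $P$. The second derivative of
the logarithm at $\lambda=0$ is
$$
V=\trace(PM^2P-PMPMP)=\trace(B^*B),\qquad B=(I-P)MP.
$$
If a polynomial in the image of $P$ vanishes at $-t$, then $M$ maps it to a
polynomial of lower degree, and so $B$ annihilates it. Hence $B$ has rank at most
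one, and $V=\|B\|^2$. Finally, $B=(I-P)(M-\frac12I)P$ and
$\|M-\frac12I\|\le\frac12$.
\end{proof}

Next we derive the Riccati equation.

\begin{proposition}\label{p.ric}
For all $t>0$ we have
\begin{equation}\label{f.ward}
u^2+V+\nu W=t(n-u),
\end{equation}
and hence
\begin{equation}\label{f.ric}
\nu tu'+u^2+t(u-n)=-(1-\nu^2)V.
\end{equation}
\end{proposition}
\begin{proof}
Observe that
$$
\partial_{x_j}(1-y_j)=\frac{y_j^2}{t},\qquad
\frac{(1-y_j)-(1-y_k)}{x_j-x_k}=\frac{y_jy_k}{t},\qquad
\partial_{x_j}\log\omega_t(x_j)=\frac{\nu y_j}{t}-1 .
$$
Therefore
\begin{align*}
t\sum_j\partial_{x_j}\big((1-y_j)\varrho\big)
&=\Big(\sum_jy_j^2+2\sum_{j<k}y_jy_k+\sum_j(1-y_j)(\nu y_j-t)\Big)\varrho\\
&=\Big(Y^2+\nu\sum_jy_j(1-y_j)-t(n-Y)\Big)\varrho .
\end{align*}
The integral of the left hand side over $\R_+^n$ is zero, because $(1-y_j)\varrho$
vanishes at $x_j=0$ and decays exponentially. This proves (\ref{f.ward}).
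Substituting $W=tu'-\nu V$ from (\ref{f.diff}) we obtain (\ref{f.ric}).
\end{proof}

Equation (\ref{f.ric}) has an explicit approximate solution. Define
$z=z(t)\in(0,1)$ by
\begin{equation}\label{f.z}
t=\frac{n(1-z)^2}{z},\qquad\text{so that}\qquad tz'=-\frac{z(1-z)}{1+z},
\end{equation}
and put
$$
v=v_0-\nu g,\qquad v_0=n(1-z),\qquad g=\frac{z^2}{(1+z)^2}\in(0,1/4).
$$
These functions are chosen such that
$$
v_0^2+t(v_0-n)=0,\qquad tv_0'=\frac{nz(1-z)}{1+z}=(2v_0+t)\,g .
$$
It follows that
\begin{equation}\label{f.ricv}
\nu tv'+v^2+t(v-n)=\nu^2(g^2-tg')=\nu^2\,\frac{z^2\,(1+(1-z)^2)}{(1+z)^4}.
\end{equation}
As $z/(1+z)^2\le1/4$, the right hand side lies between $0$ and $\nu^2/8$.

\begin{proposition}\label{p.comp}
For all $t>0$ we have $|u-v|\le1/\sqrt{nt}$.
\end{proposition}
\begin{proof}
Put $w=u-v$ and $s=\sqrt{nt}$. Subtracting (\ref{f.ricv}) from (\ref{f.ric}) and
using Proposition \ref{p.var} we get
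\begin{equation}\label{f.w}
|\nu tw'+(u+v+t)w|\le\frac{|1-\nu^2|}{4}+\frac{\nu^2}{8}\le\frac14 .
\end{equation}
Since $v_0=s\sqrt z$, $v_0+t=s/\sqrt z$, and $|\nu g|\le1/8$, we have
$$
-\frac18\le v\le s+\frac18,\qquad v+t\ge s-\frac18 .
$$
From (\ref{f.ward}) and $0\le W\le u$ we obtain $u^2\le s^2+u/2$, whence
$0\le u\le s+1/2$. Thus
\begin{equation}\label{f.crude}
|w|\le s+\frac58,\qquad u+v+t-\frac\nu2\ge s-\frac38 .
\end{equation}

The first inequality shows that $sw\to0$ as $t\to0$. As $t\to\iy$ we have
$n-u=O(1/t)$, because the left hand side of (\ref{f.ward}) is bounded, and
$n-v=O(1/t)$, because $z\le n/t$. So $sw\to0$ at this end, too. Hence $|sw|$
attains its maximum at some $t\in(0,\iy)$, and it suffices to show that
$|sw|\le1$ at this point.

If $s\le1/2$ there, this follows from the first inequality in (\ref{f.crude}).
Suppose that $s>1/2$. At the point in question $(sw)'=0$, that is, $tw'=-w/2$.
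Now (\ref{f.w}) and the second inequality in (\ref{f.crude}) yield
$$
\frac14\ge\Big(u+v+t-\frac\nu2\Big)|w|\ge\Big(s-\frac38\Big)|w|\ge\frac{s|w|}{4},
$$
as desired.
\end{proof}

An integration gives the main result of this section.

\begin{theorem}\label{t.hankel}
Let $n\ge1$ and $t>0$, let $z$ be given by (\ref{f.z}), and put
$$
\Phi_n(t)=n\nu\,(\log n-z-\log z)-\frac{\nu^2}{2}\log(1-z^2).
$$
Then
\begin{equation}\label{f.hankel}
\Big|\log\frac{D_n(t)}{Z_n}-\Phi_n(t)\Big|\le\frac1{\sqrt{nt}} .
\end{equation}
\end{theorem}
\begin{proof}
By (\ref{f.z}),
$$
t\,\Phi_n'=\Big(n\nu\,\frac{1+z}{z}-\frac{\nu^2z}{1-z^2}\Big)\frac{z(1-z)}{1+z}
=\nu v .
$$
In view of (\ref{f.diff}), the difference in (\ref{f.hankel}) thus has the
derivative $\nu(u-v)/t$. As $t\to\iy$ we have $z\to0$ and $n/z\sim t$, so that
$\Phi_n(t)=n\nu\log t+o(1)$. By (\ref{f.Dinf}) the difference tends to zero.
Proposition \ref{p.comp} now bounds its absolute value by
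$$
|\nu|\int_t^\iy\frac{d\tau}{\tau\sqrt{n\tau}}=\frac{2|\nu|}{\sqrt{nt}}
=\frac1{\sqrt{nt}},
$$
which is the assertion.
\end{proof}

\section{Proof of the asymptotic formulas}
\label{s4}

It remains to let $n\to\iy$. The following proposition is the usual hard edge limit
of the Laguerre ensemble \cite{F1}. We include a proof for completeness.

\begin{proposition}\label{p.lim}
Let $\al>0$ and $t_n=\al^2/(4n)$. Then, with $\nu=\mp1/2$,
$$
\det(I-K_\al^\pm)=e^{-\al^2/4}\lim_{n\to\iy}\frac{D_n(t_n)}{D_n(0)} .
$$
\end{proposition}
\begin{proof}
The number $e^{-nt}D_n(t)$ is the Gram determinant of the functions
$(x-t)^kx^{\nu/2}e^{-x/2}$, $0\le k<n$, in $L^2(t,\iy)$. Their Gram determinant in
$L^2(\R_+)$ is $D_n(0)$, because the polynomials $(x-t)^k$ are monic. The quotient
of the two determinants does not change if we pass to the basis
$\ell_0,\dots,\ell_{n-1}$ of the same space. Hence
\begin{equation}\label{f.gram}
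e^{-nt}\frac{D_n(t)}{D_n(0)}
=\det\Big(\delta_{jk}-\int_0^t\ell_j(\xi)\ell_k(\xi)\,d\xi\Big)_{j,k=0}^{n-1}.
\end{equation}
Let $A_n,A:L^2[0,1]\to L^2[0,\al]$ be the integral operators with the kernels
$$
a_n(x,\lambda)=\sqrt{\frac x2}\;\ell_{\lfloor n\lambda\rfloor}
\Big(\frac{x^2}{4n}\Big),\qquad
a(x,\lambda)=\sqrt{\frac x2}\;J_\nu(x\sqrt\lambda).
$$
The operator $A_n$ maps the orthonormal step functions
$\sqrt n\,\chi_{[k/n,(k+1)/n)}$, $0\le k<n$, to $\sqrt{x/(2n)}\,\ell_k(x^2/(4n))$,
and it vanishes on their orthogonal complement. The substitution $\xi=x^2/(4n)$
thus shows that for $t=t_n$ the right hand side of (\ref{f.gram}) equals
$\det(I-A_n^*A_n)$.

Now use (\ref{f.MH}) with $k=\lfloor n\lambda\rfloor$ and
$\xi=kx^2/(4n)\le\al^2/4$, together with $\Gamma(k+\nu+1)/k!\sim k^\nu$. It follows
that $a_n\to a$ pointwise on $(0,\al)\times(0,1)$ and that
$$
|a_n(x,\lambda)|\le Cx^{\nu+1/2}\Big(\frac{k+1}{n}\Big)^{\nu/2}
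\le Cx^{\nu+1/2}(1+\lambda^{\nu/2}),
$$
where $C$ depends only on $\al$ and $\nu$. (For $k=0$ the bound is read off from the
definition of $\ell_0$.) The majorant is square integrable. Hence $A_n\to A$ in the
Hilbert-Schmidt norm, and $\det(I-A_n^*A_n)\to\det(I-AA^*)$.

Putting $\lambda=p^2$ we see that $AA^*$ has the kernel
\begin{equation}\label{f.bessel}
\sqrt{xy}\int_0^1J_\nu(px)J_\nu(py)\,p\,dp .
\end{equation}
Since $J_{-1/2}(x)=\sqrt{2/(\pi x)}\cos x$ and $J_{1/2}(x)=\sqrt{2/(\pi x)}\sin x$,
for $\nu=\mp1/2$ this is
$$
\frac1\pi\int_0^1\big(\cos p(x-y)\pm\cos p(x+y)\big)\,dp=k^\pm(x,y).
$$
Thus $AA^*=K_\al^\pm$.
\end{proof}

We can now prove Dyson's formulas.

\begin{theorem}\label{t.main}
For every $\al>0$,
$$
\log\det(I-K_\al^\pm)=-\frac{\al^2}{4}\mp\frac{\al}{2}-\frac{\log\al}{8}
+\frac{\log2}{24}\pm\frac{\log2}{4}+\frac32\zeta'(-1)+r_\pm(\al),
$$
where $|r_\pm(\al)|\le2/\al$. In particular, (\ref{f.Dys}) holds.
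\end{theorem}
\begin{proof}
Fix $\al$, take $t=t_n$, and let $n\to\iy$. By (\ref{f.z}) we have
$1-z=\al\sqrt z/(2n)$, and hence $1-z=\al/(2n)+O(n^{-2})$. Therefore
$$
-z-\log z=-1+\frac\al n+O(n^{-2}),\qquad 1-z^2=\frac\al n+O(n^{-2}),
$$
which gives
$$
\Phi_n(t_n)=\nu(n\log n-n)+\nu\al+\frac{\nu^2}{2}\log\frac n\al+o(1).
$$
By Theorem \ref{t.hankel}, $\log(D_n(t_n)/Z_n)$ differs from $\Phi_n(t_n)$ by at
most $2/\al$. When we subtract (\ref{f.D0}), the terms which grow with $n$ cancel.
So the limit in Proposition \ref{p.lim} is positive, and $\log\det(I-K_\al^\pm)$
differs by at most $2/\al$ from
\begin{equation}\label{f.final}
-\frac{\al^2}{4}+\nu\al-\frac{\nu^2}{2}\log\al+\log G(1+\nu)-\frac\nu2\log2\pi .
\end{equation}
Because $G(3/2)=\sqrt\pi\,G(1/2)$, the constant term for $\nu=\mp1/2$ equals
$$
\log G(1/2)+\frac{\log\pi}{4}\pm\frac{\log2}{4}
=\frac{\log2}{24}\pm\frac{\log2}{4}+\frac32\zeta'(-1),
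$$
where we have used (\ref{f.Ghalf}).
\end{proof}

\noindent
{\bf Remark.} Apart from the identification of the kernel and of the constant, the
value $|\nu|=1/2$ entered only through the numbers in the proof of Proposition
\ref{p.comp} and the resulting error bounds. For arbitrary $\nu>-1$ keep the middle
term of (\ref{f.w}), replace $5/8$ and $3/8$ in (\ref{f.crude}) by $5|\nu|/4$ and
$3|\nu|/4$, and distinguish the cases $s\le|\nu|$ and $s>|\nu|$. This gives
$|u-v|\le c_\nu/\sqrt{nt}$ with $c_\nu=\max\{1,9\nu^2/4\}$. Hence for the Bessel
kernel (\ref{f.bessel}) on $[0,\al]$ the logarithm of $\det(I-AA^*)$ differs from
(\ref{f.final}) by at most $4|\nu|c_\nu/\al$. For real $\nu$ this is the formula of
\cite{TW,E3,DKV} with an explicit error bound.

\end{document}
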